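\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ainf}{\mathbf{A}_{\mathrm{inf}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Y}{\lvert Y\rvert}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\card}{card}

\begin{document}

\title[The absolute Galois group of $\Frac(\Ainf)$]{The fraction field of $\Ainf$ has free absolute Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}

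\begin{abstract}
Let $R$ be the valuation ring of a perfectoid field $F$ of characteristic $p$, and let $K$ be the fraction field of $\Ainf=W_{\OO_E}(R)$. We prove a local-global principle for the Brauer group of every finite separable extension of $K$. When $F$ is algebraically closed, we deduce that all these Brauer groups vanish and that the absolute Galois group of $K$ is free. Thus $K$ has cohomological dimension one, although $\Ainf$ has uncountable Krull dimension.
\end{abstract}
\maketitle

\section{Introduction}
Let $E$ be a complete discretely valued field with uniformizer $\pi$ and finite residue field $\mathbb F_q$ of characteristic $p$. Let $F\supset\mathbb F_q$ be a perfect field, complete for a nontrivial real valuation $v$, with valuation ring $R$. Put $\Ainf=W_{\OO_E}(R)$. This is $W(R)$ if $E=\mathbb Q_p$, and $R[\![\pi]\!]$ if $E$ has characteristic $p$. Let $K$ be its fraction field. We determine the absolute Galois group $\Gal_K$ in the case that is basic to $p$-adic Hodge theory.

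\begin{theorem}\label{thm:main}
Assume that $F$ is algebraically closed.
\begin{enumerate}
\item Every finite extension of $K$ has trivial Brauer group.
\item The group $\Gal_K$ is free profinite of rank $\card F$.
\end{enumerate}
\end{theorem}

In particular, $K$ has cohomological dimension one, and torsors under connected reductive $K$-groups are trivial \cite[III.2.3]{Ser}. Moreover, $\Frac W(R)$ and $\Frac R[\![X]\!]$ have isomorphic absolute Galois groups, and for $F=\mathbb C_p^\flat$ this group is that of $\mathbb C(t)$. Part (1) comes from a theorem of Albert--Brauer--Hasse--Noether type, which holds for every $F$. It involves the set $\Omega$ of valuations of $K$ attached to the points of the open disc on which elements of $\Ainf$ are functions (Definition~\ref{def:Omega}).

\begin{theorem}\label{thm:hasse}
For every $F$ and every finite separable extension $L/K$, the map
\[
\Br(L)\longrightarrow\prod_{x\in\Omega}\Br(L\otimes_K\widehat K_x)
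\]
is injective.
\end{theorem}

The ring $\Ainf$ is often compared with a regular local ring of dimension two. Kedlaya \cite{Ked2} showed that vector bundles extend over its closed point, but that it is usually not coherent. Its Krull dimension is infinite by Lang--Ludwig \cite{LL}, and at least the continuum by Du \cite{Du}, after Kang--Park \cite{KP} in equal characteristic. Theorem~\ref{thm:main} says that the Galois theory of $K$ is nevertheless that of a curve. For $F(t)$, part (1) is Tsen's theorem, and part (2) is due to Douady, Harbater and Pop \cite{Dou,Har,Pop1}. Split embedding problems have been solved over $k(\!(x,t)\!)$ by Harbater--Stevenson \cite{HS}, over fraction fields of more general complete noetherian domains by Pop \cite{Pop3}, and over those of Tate algebras by Jarden--Paran \cite{JP}. The absolute Galois group of $k(\!(x,t)\!)$ is never free. Local-global principles for Brauer groups were proved over two-dimensional henselian noetherian rings in \cite{COP}, and over curves on complete valued fields in \cite{HHK,Meh}. Fargues \cite{Far} proved that the Fargues--Fontaine curve has trivial Brauer group. All these results concern noetherian rings or compact curves, where a class ramifies along finitely many divisors. An element of $\Ainf$ can have infinitely many zeros of unbounded order, which is the source of the chains of primes in \cite{Du}.

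Following Fargues--Fontaine \cite{FF}, we view $\Ainf$ as a ring of bounded functions on an open disc. Patching splits a locally split algebra on each closed subdisc. The main difficulty is to pass to a splitting by \emph{bounded} functions, since there is no Montel theorem and $F$ need not be spherically complete. We choose an integral representation of an order on each closed subdisc, and use Jensen measures to twist these representations until their mutual distances are bounded. A Mittag-Leffler argument with summable losses then produces a bounded matrix coefficient.

Section~\ref{sec:rings} collects facts about the disc. Section~\ref{sec:local} proves Tsen's theorem for the fields $\widehat K_x$, and Section~\ref{sec:modules} treats closed subdiscs. Theorem~\ref{thm:hasse} is proved in Section~\ref{sec:jensen}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main} with the help of the following criterion.

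\begin{lemma}[{\cite[Theorem 2.1]{HS}}]\label{lem:HS}
Let $\mathfrak n$ be an infinite cardinal. A profinite group is free of rank $\mathfrak n$ if and only if
\begin{itemize}
\item[(a)] it has cohomological dimension at most one;
\item[(b)] each of its finite split embedding problems with nontrivial kernel has exactly $\mathfrak n$ surjective solutions.
\end{itemize}
\end{lemma}

\begin{remark}
The proofs also apply to $R[\![X]\!]$ for any complete non-discrete valuation ring $R$ of rank one, such as $\OO_{\mathbb C_p}$. One reads $\pi=X$ and $[a]=a$, and the results quoted in Section~\ref{sec:rings} become standard facts on the rigid analytic disc. We do not prove that $K$ is a $C_1$ field when $F$ is algebraically closed, and we leave this question open.
\end{remark}

\section{The ring \texorpdfstring{$\Ainf$}{Ainf} and its closed discs}\label{sec:rings}

From now on we write $A=\Ainf$ and $W=W_{\OO_E}(F)$. Let $\mm$ and $\kappa$ be the maximal ideal and the residue field of $R$. The group $\Gamma=v(F^\times)$ is dense in $\RR$. We normalize $v$ so that $v(\varpi)=1$ for some $\varpi\in R$. The local domain $A$ is $\pi$-adically and $[\varpi]$-adically complete.

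Recall that $\sum[a_i]\pi^i\in A$ is \emph{primitive of degree $n$} if $a_0\ne0$ and $a_n$ is the first coefficient that is a unit. The set $\Y$ indexes the ideals $\pp_y$ generated by irreducible primitive elements, and each $y\in\Y$ defines a discrete valuation $\ord_y$ of $K$ \cite[Ch.~2--3]{FF}.

\begin{definition}\label{def:Omega}
The set $\Omega$ consists of the $\pi$-adic valuation, the valuations $\ord_y$ for $y\in\Y$, and all valuations $x\colon K^\times\to\RR$ that are nonnegative on $A$ and satisfy $x(\pi)>0$ and $x([a])=v(a)$ for $a\in F^\times$. The completion of $K$ at $x\in\Omega$ is denoted by $\widehat K_x$.
\end{definition}

\begin{proposition}[{\cite[Sect.~2.2 and Thm.~2.4.1]{FF}}]\label{prop:FF}
Let $F$ be algebraically closed. A primitive element of degree $n\ge1$ is a product of $n$ primitive elements of degree one. If $\xi$ is primitive of degree one, then $A/\xi$ is a valuation ring of rank one with algebraically closed fraction field. Each of its elements is the image of some $[a]$, and then has valuation $v(a)$.
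\end{proposition}

For $s\in\Gamma_{>0}$, the functions on the closed disc $v(\pi)\ge s$ form the ring
\[
B_s=\Bigl\{\sum_{i\ge0}[a_i]\pi^i\in W \Bigm| v(a_i)+is\to\infty\Bigr\}.
\]
It is complete for the valuation $v_s=\min_i(v(a_i)+is)$. Put $A_s=\{f\in B_s\mid v_s(f)\ge0\}$. If $v(b)=s$ and $T=\pi/[b]$, then $A_s$ consists of the series $\sum[c_i]T^i$ with $c_i\in R$ tending to $0$. Since $\pi\in[b]A_s$, we get
\begin{equation}\label{eq:red}
A_s/[b]=(R/b)[T].
\end{equation}
For $s<s'$ we have $A_s\subset A_{s'}$, and $B_s\to B_{s'}$ is a rational localization. Clearly $\bigcap_sA_s=A$.

We call a ring \emph{admissible} if it is some $B_s$, or a rational localization of some $B_s$ in which $\pi$ is invertible.

\begin{proposition}\label{prop:rings}
Let $C$ be an admissible ring.
\begin{enumerate}
\item The ring $C$ is strongly noetherian and is a finite product of principal ideal domains. Each factor contains $A$, and each element of a factor is a unit times an element of $A$.
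\item Every maximal ideal of $B_s$ is generated by $\pi$ or by some $\pp_y$, and it induces the corresponding discrete valuation on $K$. Its residue field is a complete valued field. Every $y\in\Y$ occurs for $s$ small enough.
\item A rational localization $C\to C'$ of admissible rings is flat, and $C\to C'/aC'$ is surjective for every nonzero $a\in A$. For $f\in C$, finite projective modules glue along the covering given by $C\langle f\rangle$ and $C\langle f^{-1}\rangle$.
\item Let $x$ be a point of the Berkovich spectrum of $C$. Let $C_x$ be the colimit of the rings $C\langle f_1,\dots,f_k,g_1^{-1},\dots,g_l^{-1}\rangle$ with $|f_i(x)|<1<|g_j(x)|$. Then $C_x$ is a henselian local ring with maximal ideal $\ker x$, and its residue field is henselian for $x$. Likewise, $\bigcup_sB_s$ is a henselian discrete valuation ring with uniformizer $\pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
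The ring $B_s$ is a strongly noetherian principal ideal domain by \cite[Cor.~2.10 and Thm.~3.2]{Ked1}. Hence rational localizations are flat \cite{Hub} and vector bundles glue \cite[Thm.~2.7.7]{KL}. If $\pi$ is invertible in $C$, part (1) is \cite[Thm.~7.11]{Ked1}.

To finish (1) for $B_s$, let $v_s(f)=0$. For $\eta\in\mm$ of small valuation, the image of $f$ in $(R/\eta)[T]$ has unit leading coefficient, say in degree $n$. Euclidean division and $[\eta]$-adic completeness give $T^n=gf+r$ with $g\in A_s$ and $r\in\sum_{i<n}AT^i$. Then $g$ is a unit, because it is one modulo $[\eta]$, and $[b]^ngf\in A$.

For (2), see \cite[Thms.~3.3.1 and 3.5.1]{FF}. It suffices to prove the surjectivity in (3) for $C=B_s$. By (2), $C/aC$ is an artinian Banach ring whose residue fields are complete valued fields. Its rational localization $C'/aC'$ is therefore a direct factor. Part (4) is the usual henselian property of analytic local rings; see \cite[Sect.~2.4]{KL}.
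\end{proof}

By (1), every $A_s$ is integrally closed, and hence so is $A$. By (1) and (2), a nonzero element of $A$ lies in $\pp_y$ for only countably many $y$.

\section{Division algebras over the completions of \texorpdfstring{$K$}{K}}\label{sec:local}

In this section $F$ is algebraically closed. In mixed characteristic $K$ does not contain $F(\pi)$, so Tsen's theorem cannot be quoted. We combine the counting of Witt coordinates with the substitution of a form into itself. Both devices come from \cite{Lan}.

\begin{proposition}\label{prop:local}
For $x\in\Omega$, every finite extension of $\widehat K_x$ has trivial Brauer group.
\end{proposition}

\begin{proof}
If $x$ is the $\pi$-adic valuation or some $\ord_y$, then it is discrete with algebraically closed residue field, and $\widehat K_x$ is $C_1$ by \cite{Lan}. Let $x$ be of the remaining type.

We first show that $x$ is bounded on primitive elements of degree one. Suppose that $x(\xi_n)\to\infty$ for such elements $\xi_n$. By Proposition~\ref{prop:FF} we can write $\xi_{n+1}=u_n\xi_n+[c_n]$, and then $v(c_n)\to\infty$. We may assume that all $c_n$ lie in $\mm$. Reduction to $W_{\OO_E}(\kappa)$ shows that $u_n$ is a unit. After multiplying the $\xi_n$ successively by units, we have $\xi_{n+1}-\xi_n\in[c_n]A$. The $[\varpi]$-adic limit $\xi$ satisfies $x(\xi)=\infty$. But its image in $W_{\OO_E}(\kappa)$ is a uniformizer, so $\xi\ne0$, a contradiction.

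Let $c\ge x(\pi)$ be such a bound. Factoring by Proposition~\ref{prop:FF}, we obtain
\begin{equation}\label{eq:liouville}
x\Bigl(\sum_{i<N}[a_i]\pi^i\Bigr)\le cN\qquad\text{if }\min_iv(a_i)=0.
\end{equation}

Suppose that there is a finite-dimensional division algebra over $\widehat K_x$ of degree $e>1$ over its centre. Its reduced norm, followed by the norm from the centre, is a form $\Phi$ over $\widehat K_x$ of some degree $d$ in $n=ed$ variables. The function $x(\Phi(\cdot))/d$ is the valuation of the division algebra that extends $x$. Since all norms on a finite-dimensional space are equivalent, there is a constant $c'$ with
\begin{equation}\label{eq:loj}
x(\Phi(g_1,\dots,g_n))\le d\min_lx(g_l)+c'.
\end{equation}
The form $\Phi(\Phi,\dots,\Phi)$, of degree $d^2$ in $n^2$ variables, satisfies an inequality of the same kind. Repeating this substitution, we may assume that $n\,x(\pi)>dc$. The inequality survives a small change of the coefficients, and scaling $\Phi$ only changes $c'$. So we may also assume that $\Phi$ has coefficients in $A$.

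Put $g_l=\sum_{i<N}[a_{li}]\pi^i$, with $nN$ unknowns $a_{li}$. The Teichm\"uller coefficients of $\Phi(g)$ lie in $R[a_{li}^{1/p^\infty}]$. They are homogeneous of degree $d$, since $\Phi([t]g)=[t^d]\Phi(g)$. Suitable $p$-power powers of them are ordinary forms, so the first $nN-1$ of them have a nontrivial common zero over $F$. Scale this zero so that $\min v(a_{li})=0$. Then $\Phi(g)\in\pi^{nN-1}A$, and \eqref{eq:liouville} and \eqref{eq:loj} give
\[
(nN-1)\,x(\pi)\le dcN+c'.
\]
This is false for large $N$.
\end{proof}

\section{Splitting modules and lattices}\label{sec:modules}

In this section and the next, $F$ is arbitrary. Fix a finite separable extension $L/K$ and a central division $L$-algebra $D$ of degree $e$ whose class lies in the kernel of the map in Theorem~\ref{thm:hasse}. Our goal is to show that $e=1$.

Choose an $A$-subalgebra $\Lambda\subset D$ that is finite over $A$ and spans $D$ over $K$. One is obtained by scaling a basis until its structure constants lie in $A$, and adjoining $1$. If $C$ is admissible, then $K\otimes_AC$ is the total ring of fractions of $C$ by Proposition~\ref{prop:rings}(1). Hence $L\otimes_AC$ is a finite product of fields.

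\begin{definition}
A \emph{splitting module} over an admissible ring $C$ is a left $\Lambda\otimes_AC$-module $V$, finite projective over $C$, such that $K\otimes_AV$ is free of rank $e$ over $L\otimes_AC$.
\end{definition}

A splitting module exists if and only if $D\otimes_AC\cong M_e(L\otimes_AC)$. Indeed, if the algebra is split, one takes the $\Lambda\otimes_AC$-span of a $K\otimes_AC$-basis of the standard module. Any two splitting modules become isomorphic after tensoring with $K$.

\begin{lemma}\label{lem:modify}
Let $C\to C'$ be a rational localization of admissible rings, and assume that $C$ has a splitting module. Then every splitting module over $C'$ is the base change of one over $C$.
\end{lemma}

\begin{proof}
Let $V$ and $V'$ be splitting modules over $C$ and $C'$. There is a $\Lambda\otimes_AC'$-linear embedding $V'\subset V\otimes_CC'$ whose cokernel $N$ is killed by a nonzero $a\in A$. Since $C\to C'/aC'$ is surjective, the map $V\to N$ is surjective and $N\otimes_CC'=N$. The kernel of $V\to N$ is a splitting module, and by flatness its base change is $V'$.
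\end{proof}

\begin{proposition}\label{prop:disc}
Every $B_s$ has a splitting module.
\end{proposition}

\begin{proof}
Suppose that $C\langle f\rangle$ and $C\langle f^{-1}\rangle$ are admissible and have splitting modules. By Lemma~\ref{lem:modify} these can be chosen to agree over $C\langle f,f^{-1}\rangle$. They then glue to a splitting module over $C$.

Next, let $K'\supset K$ be a field that is henselian for a valuation inducing some $x\in\Omega$. We claim that $D\otimes_KK'$ is split. The Weil restriction to $K$ of the Severi--Brauer variety of $D$ is smooth and has a $\widehat K_x$-point. It therefore has a point over the henselization of $K$ at $x$, and this field embeds in $K'$.

By Proposition~\ref{prop:rings}(4), it follows that $B_{s'}$ has a splitting module for some $s'=v(b')>s$. Gluing with $f=\pi/[b']$, we are reduced to the annulus $C=B_s\langle f^{-1}\rangle$.

Let $x$ be a Berkovich point of $C$. We use parts (1), (2) and (4) of Proposition~\ref{prop:rings}. If $x$ has trivial kernel on $A$, then $C_x$ is a henselian valued field and $x$ induces an element of $\Omega$. Otherwise $C_x$ is a henselian discrete valuation ring inducing some $\ord_y$. In both cases $D$ splits over $\Frac C_x$. Hence one of the rings $C\langle f_i,g_j^{-1}\rangle$ in the colimit defining $C_x$ has a splitting module.

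By compactness, finitely many of the corresponding open sets $\{|f_i|<1<|g_j|\}$ cover the spectrum. Let $h_1,\dots,h_r$ be all the functions that occur in them. A nonzero ring $C\langle h_1^{\epsilon_1},\dots,h_r^{\epsilon_r}\rangle$, with $\epsilon_i=\pm1$, has a point in one of these open sets. It is then a localization of the corresponding ring $C\langle f_i,g_j^{-1}\rangle$, and so has a splitting module. We now glue, removing one $h_i$ at a time.
\end{proof}

Let $K_s=\Frac B_s$. Let $H_s$ be its completion for $v_s$, and let $\OO_s$ be the valuation ring of $H_s$. The next lemma is a version for closed discs of the extension of vector bundles across a puncture; compare \cite{Ked2}.

\begin{lemma}\label{lem:basis}
Let $V$ be a finite free $B_s$-module, and let $M$ be a finitely generated $\OO_s$-submodule that spans $V\otimes H_s$. Then some $B_s$-basis of $V$ is an $\OO_s$-basis of $M$.
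\end{lemma}

\begin{proof}
The assertion holds for some lattice containing $M$, because $[\varpi]$ is a unit of $B_s$. We can descend from that lattice to $M$ in finitely many steps with quotients $\OO_s/[\eta]$, where $0<v(\eta)<s$. So we may assume that $V=B_s^m$ and that $M$ is the kernel of a surjection $\OO_s^m\to\OO_s/[\eta]$. After multiplication by a unit, this map is given by $f_1,\dots,f_m\in A_s$ with $\min v_s(f_i)=0$.

By \eqref{eq:red}, the $f_i$ define a map $R[T]^m\to(R/\eta)[T]$. Its kernel $N$ is a second syzygy of $R[T]/(\eta,f_1,\dots,f_m)$. The ring $R[T]$ is coherent of weak global dimension two \cite[Ch.~7]{Gla}, and its finite projective modules are free \cite{LS}. Hence $N$ is free of rank $m$. Let $G\in M_m(R[T])$ have a basis of $N$ as its columns. Since $\det G$ divides $\eta^m$, it lies in $R$. Localizing at $\mm R[T]$, where some $f_i$ is a unit, we find that $v(\det G)=v(\eta)$.

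Use \eqref{eq:red} to lift $G\bmod b$ to $\widetilde G\in M_m(A_s)$. As $v(\eta)<v(b)$, we have $\det\widetilde G\in[\eta]A_s^\times$. Thus the columns of $\widetilde G$ form a basis of $B_s^m$. They lie in $M$, and the value of the determinant shows that they generate $M$.
\end{proof}

\section{Jensen measures and bounded matrix coefficients}\label{sec:jensen}

Choose $s_1>s_2>\cdots$ in $\Gamma$ tending to $0$. We write $B_j,A_j,K_j,H_j,\OO_j,v_j$ for the objects attached to $s_j$, so that $A_1\supset A_2\supset\cdots$ and $\bigcap A_j=A$. By Proposition~\ref{prop:disc} and Lemma~\ref{lem:modify}, there are splitting modules $V_j$ over $B_j$ with $V_{j+1}\otimes B_j=V_j$. They are free of rank $m=e[L:K]$. We have $V_1\supset V_2\supset\cdots$, and the same holds for the duals $V_j^*=\operatorname{Hom}_{B_j}(V_j,B_j)$.

\begin{lemma}\label{lem:PQ}
There are a nonzero $\Delta\in A$ and $A$-submodules $P_j\subset V_j$ and $Q_j\subset V_j^*$ such that
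\begin{itemize}
\item[(a)] $\Lambda P_j\subset P_j$;
\item[(b)] $\phi(u)\in A_{\min(j,k)}$ for all $u\in P_j$ and $\phi\in Q_k$;
\item[(c)] for each $j$, there are finitely many $u_\alpha\in P_j$ and $\phi_\alpha\in Q_j$ with $\Delta u=\sum_\alpha\phi_\alpha(u)u_\alpha$ for all $u\in V_j$.
\end{itemize}
\end{lemma}

We first deduce the local-global principle. The use of small losses to make up for the lack of spherical completeness is in the spirit of Lazard \cite{Laz}.

\begin{proof}[Proof of Theorem~\ref{thm:hasse}, given Lemma~\ref{lem:PQ}]
The ring $W$ is complete and separated for the weak topology, which is defined by the $A$-submodules $U_n=\pi^nW+[\varpi]^nA$. Call a subset of $W$ \emph{bounded} if, for each $n$, it lies in $\pi^nW+[\varpi]^{-c}A$ for some $c$. Finite sets and $A_1$ are bounded, and so are sums and products of two bounded sets. If $\Delta X$ is bounded then so is $X$, because $\Delta$ is a power of $\pi$ times a unit of $W$.

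Identify $V_1\otimes_{B_1}W$ and its dual with $W^m$. Put $P_{\ge k}=\sum_{j\ge k}P_j$ and $Q_{\ge k}=\sum_{j\ge k}Q_j$. By (b), and (c) for $j=1$, we have $\Delta P_{\ge1}\subset\sum A_1u_\alpha$ and $\Delta Q_{\ge1}\subset\sum A_1\phi_\alpha$. So $P_{\ge1}$ and $Q_{\ge1}$ are bounded.

We need the following observation. Let $X_1\supset X_2\supset\cdots$ be submodules of an $A$-module that has a finite filtration with quotients $R/\varpi$, and let $0\ne\eta\in\mm$. Then there is $k$ such that $[\eta]X_k\subset X_l$ for all $l$. For the module $R/\varpi$, this holds because the infima of $v$ on the corresponding ideals of $R$ form a bounded nondecreasing sequence. The property passes to extensions by writing $\eta=\eta'\eta''$ with $\eta',\eta''\in\mm$.

The image of a bounded submodule in $(W/U_n)^m$ lies in a module with such a filtration. Choose nonzero $\eta_n\in\mm$ with $\sum v(\eta_n)\le1$. We can then find $k_1<k_2<\cdots$ such that
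\begin{equation}\label{eq:ML}
[\eta_n]P_{\ge k_n}\subset P_{\ge k_{n+1}}+U_n^m,\qquad
[\eta_n]Q_{\ge k_n}\subset Q_{\ge k_{n+1}}+U_n^m.
\end{equation}

Choose $\lambda_0\in\Lambda$ with $\tau=\Tr_{L/K}\Trd(\lambda_0)\ne0$, and choose $N$ with $\Delta\tau\notin U_N$. Taking traces in (c) gives $\sum_\alpha\phi_\alpha(\lambda_0u_\alpha)=\Delta\tau$ for every $j$. Hence, for any $r$, there are $u^{(r)}\in P_{\ge k_r}$ and $\phi^{(r)}\in Q_{\ge k_r}$ with $\phi^{(r)}(u^{(r)})\notin U_N$. Fix $r$ so large that changing elements of $P_{\ge1}$ and $Q_{\ge1}$ by elements of $U_{r-1}^m$ does not change their pairing modulo $U_N$. This is possible by boundedness.

For $n\ge r$, use \eqref{eq:ML} to choose $u^{(n+1)}\in P_{\ge k_{n+1}}$ congruent to $[\eta_n]u^{(n)}$ modulo $U_n^m$. The vectors $[\eta_r\cdots\eta_{n-1}]^{-1}u^{(n)}$ have successive differences in $[\varpi]^{-1}U_n^m\subset U_{n-1}^m$. They therefore converge to some $u\in u^{(r)}+U_{r-1}^m$. Construct $\phi$ from $\phi^{(r)}$ in the same way. By the choice of $r$, we have $\phi(u)\ne0$.

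Let $\lambda\in\Lambda$. By (a) and (b), $\phi(\lambda u)$ is the limit of a sequence whose $n$th term lies in $[\varpi]^{-2}A_{k_n}$. For each $j$, every finite initial part of its $\pi$-expansion is therefore that of an element of $[\varpi]^{-2}A_j$. Letting $j\to\infty$, we get $\phi(\lambda u)\in[\varpi]^{-2}A$.

So $\lambda\mapsto\phi(\lambda u)$ extends to a nonzero $K$-linear form $\ell\colon D\to K$. As $D$ is a division algebra, the bilinear form $\ell(\lambda\mu)$ is nondegenerate, and has rank $e^2[L:K]$. But $\ell(\lambda\mu)=(\phi\circ\lambda)(\mu u)$, so its Gram matrix factors through $W^m$. Hence $e^2[L:K]\le m=e[L:K]$, and $e=1$.
\end{proof}

The rest of this section proves Lemma~\ref{lem:PQ}. Put $L_j=L\otimes_KK_j$, and let $B_j'$ be the integral closure of $B_j$ in $L_j$. It is finite free over $B_j$. Each factor of $L\otimes_KH_j$ carries a unique valuation $w$ extending $v_j$, which we regard as a map $L\otimes_KH_j\to\RR\cup\{\infty\}$. Let $S_j$ be the finite set of these maps. The next lemma is Bishop's construction of Jensen measures \cite{Bis}.

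\begin{lemma}\label{lem:jensen}
For $i\le j$ there is a linear map $J_{ij}\colon\RR^{S_j}\to\RR^{S_i}$, given by a nonnegative matrix with row sums $1$, with the following property. If $f\in B_j'$ and $t\in\RR^{S_j}$ satisfy $w(f)\ge t(w)$ for all $w\in S_j$, then $w'(f)\ge(J_{ij}t)(w')$ for all $w'\in S_i$. We may take $J_{jj}=\mathrm{id}$.
\end{lemma}

\begin{proof}
Fix $w'\in S_i$. If $f\in B_j'$ and $w(f)\ge0$ for all $w\in S_j$, then the characteristic polynomial of $f$ has coefficients in $B_j\cap\OO_j=A_j\subset A_i$, so $w'(f)\ge0$. Scaling by Teichm\"uller elements, we get $w'(f)\ge\min_ww(f)$ for all $f\in B_j'$.

Consider the set of all $t\in\RR^{S_j}$ for which some $f\in B_j'$ with $w'(f)<\infty$ satisfies $t(w)\le w(f)-w'(f)$ for all $w$. This set contains $0$, is closed under addition, and misses the open positive orthant. Approximating convex combinations by rational ones, we see that its convex hull also misses the orthant. Hence some probability vector pairs nonpositively with the whole set. We take this vector as the row of $J_{ij}$ indexed by $w'$.
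\end{proof}

Below, $O(1)$ denotes a quantity bounded independently of all the indices and of $w$. For a fixed nonzero $a\in A$ we have $0\le v_j(a)\le v_1(a)$. It follows that $w(z)=O(1)$ for a fixed $z\in L^\times$, since $az$ and $az^{-1}$ are integral over $A$ for some such $a$.

Choose a $K$-basis $(z_\nu)$ of $L$ inside $\Lambda$, and let $(z_\nu^*)$ be its dual for the trace form. Choose a nonzero $\delta\in A$ such that all $\delta z_\nu^*$ are integral over $A$. Then $\delta B_j'\subset\sum B_jz_\nu$, so $\delta B_j'$ preserves $V_j$ and $V_j^*$. The formula
\[
\langle\phi,u\rangle=\sum_\nu\phi(z_\nu u)z_\nu^*
\]
defines a perfect $L_j$-bilinear pairing between $V_j^*\otimes K_j$ and $V_j\otimes K_j$. It is compatible with change of $j$, and it satisfies $\Tr_{L_j/K_j}\langle\phi,u\rangle=\phi(u)$ and $\delta\langle V_j^*,V_j\rangle\subset B_j'$.

\medskip
\noindent\textbf{Construction of the lattices $M_j$.}
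Apply Lemma~\ref{lem:basis} to a $\Lambda$-stable $\OO_j$-lattice in $V_j\otimes H_j$. We get a basis $(e_\beta)$ of $V_j$ whose $A_j$-span $M_j$ is $\Lambda$-stable. Let $M_j^*$ be the $A_j$-span of the dual basis $(e_\beta^*)$. For $i\le\min(j,k)$ and $w\in S_i$, define the real number
\[
a_{jk}(w)=\min\{w\langle\phi,u\rangle\mid u\in M_j,\ \phi\in M_k^*\}.
\]
We claim that the following hold on $S_i$ whenever $i\le\min(j,k,l)$:
\begin{equation}\label{eq:cocycle}
a_{jj}=O(1),\qquad a_{jk}+a_{kl}=a_{jl}+O(1),\qquad a_{jk}+a_{kj}=O(1).
\end{equation}
The formula for the pairing bounds $a_{jj}$ from below. The identity $\sum_\beta\langle e_\beta^*,\lambda e_\beta\rangle=\Trd(\lambda)$, for a fixed $\lambda\in\Lambda$ with $\Trd(\lambda)\ne0$, bounds it from above.

The Goldman element of $D\otimes_LD$ acts on the tensor square of the standard module by exchanging the factors \cite[Prop.~3.6]{KMRT}. Clearing denominators, we get a nonzero $c\in A$ and finitely many $\lambda_\gamma,\mu_\gamma\in\Lambda$, all independent of the indices, such that
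\[
c\,\langle\phi,u\rangle\langle\phi',u'\rangle=\sum_\gamma\langle\phi,\lambda_\gamma u'\rangle\langle\phi',\mu_\gamma u\rangle.
\]
Since the lattices are $\Lambda$-stable, this gives $a_{jk}+a_{j'k'}\ge a_{j'k}+a_{jk'}-v_1(c)$. By symmetry the two sums differ by $O(1)$. The choice $j'=k$, $k'=l$ proves the second relation in \eqref{eq:cocycle}, and the third follows from the first two.

We also have, for $i\le j\le k$,
\begin{equation}\label{eq:harmonic}
a_{kj}|_{S_i}=J_{ij}(a_{kj}|_{S_j})+O(1).
\end{equation}
Indeed, Lemma~\ref{lem:jensen}, applied to the elements $\delta\langle\phi,u\rangle\in B_j'$, gives $a_{kj}|_{S_i}\ge J_{ij}(a_{kj}|_{S_j})-v_1(\delta)$. The same inequality holds for $a_{jk}$, and $a_{jk}=-a_{kj}+O(1)$.

\medskip
\noindent\textbf{Construction of the weights $t_j$.}
We claim that there are $t_j\in\mathbb Z^{S_j}$ such that
\begin{equation}\label{eq:weights}
a_{ji}|_{S_i}+J_{ij}t_j-t_i=O(1)\qquad\text{for all }i\le j.
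\end{equation}
It suffices to find real $t_j$ and round them. For each $k$, the choice $t_j=a_{kj}|_{S_j}$ solves \eqref{eq:weights} in the range $i\le j\le k$, by \eqref{eq:cocycle} and \eqref{eq:harmonic}. The errors are bounded independently of $k$. Along a subsequence of the $k$, they converge for each pair $(i,j)$ to uniformly bounded vectors $\varepsilon_{ij}\in\RR^{S_i}$.

Every finite part of the linear system
\[
J_{ij}t_j-t_i=\varepsilon_{ij}-a_{ji}|_{S_i}
\]
is then solvable, because a linear map between finite-dimensional spaces has closed image. A sequential inverse limit of nonempty finite-dimensional affine spaces under affine maps is nonempty. So the whole system is solvable, which proves the claim.

\begin{proof}[Proof of Lemma~\ref{lem:PQ}]
Fix $j$, and let $\theta\in L\otimes_KH_j$ have component $[\varpi]^{t_j(w)}$ at each $w\in S_j$. By Lemma~\ref{lem:basis}, some $B_j$-basis $(f_\nu)$ of $B_j'$ is an $\OO_j$-basis of $\theta\sum\OO_jz_\nu$. The trace dual basis $(f_\nu^*)$ lies both in $\sum B_jz_\nu^*$ and in $\theta^{-1}\sum\OO_jz_\nu^*$. Hence $f_\nu$ and $\delta f_\nu^*$ belong to $B_j'$, and
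\[
w(f_\nu)\ge t_j(w),\qquad w(\delta f_\nu^*)\ge-t_j(w)\qquad(w\in S_j).
\]
Also $\sum f_\nu f_\nu^*=1$, as for any pair of trace dual bases. Define
\[
P_j=\sum_\nu\delta f_\nu M_j,\qquad Q_j=[\varpi]^N\sum_\nu\delta^2f_\nu^*M_j^*,
\]
where the integer $N\ge0$ will be chosen independently of $j$.

Property (a) holds because the $f_\nu$ are central. Property (c) holds with $\Delta=[\varpi]^N\delta^3$, the vectors $\delta f_\nu e_\beta$ and the forms $[\varpi]^N\delta^2f_\nu^*e_\beta^*$. For (b), let $u\in P_j$, $\phi\in Q_k$, $i=\min(j,k)$ and $w\in S_i$. Lemma~\ref{lem:jensen} gives
\[
w\langle\phi,u\rangle\ge N+(J_{ij}t_j-J_{ik}t_k+a_{jk})(w).
\]
One of $j$ and $k$ equals $i$, so the right side is $N+O(1)$ by \eqref{eq:cocycle} and \eqref{eq:weights}. For a large $N$ it is always nonnegative. Then $\phi(u)=\Tr\langle\phi,u\rangle$ lies in $B_i\cap\OO_i=A_i$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

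We assume again that $F$ is algebraically closed. Two more lemmas are needed.

\begin{lemma}\label{lem:card}
The sets $\Y$, $K$ and $F$ have the same uncountable cardinality.
\end{lemma}

\begin{lemma}\label{lem:hilbert}
Let $h\in K[T,Z]$ be monic in $Z$, with no root in $\overline K[T]$. Then $h(a,Z)$ has no root in $K$ for infinitely many $a\in A[1/[\varpi]]$.
\end{lemma}

The second is a form of Hilbert's irreducibility theorem. Its proof is modelled on Weissauer's use of a two-dimensional local ring \cite{Wei}; for power series rings, see also Fehm--Paran \cite{FP}. Counting solutions by their ramification, as we do below, follows \cite{HS,Pop3}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Lemmas~\ref{lem:card} and \ref{lem:hilbert}]
By Theorem~\ref{thm:hasse} and Proposition~\ref{prop:local}, every finite separable extension of $K$ has trivial Brauer group. By \cite[II.3.1]{Ser}, the same then holds for every finite extension, and $\Gal_K$ has cohomological dimension at most one. It remains to check condition (b) of Lemma~\ref{lem:HS}.

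Let $L/K$ be finite Galois, and let $G\to\Gal(L/K)$ be a split surjection of finite groups with nontrivial kernel. This embedding problem has at most $\card K$ solutions. A finite separable extension of $K$ splits completely at all but countably many $y\in\Y$. Indeed, a discriminant has only countably many zeros, and the residue fields are algebraically closed. By Lemma~\ref{lem:card}, it therefore suffices to find, for all but countably many $y$, a surjective solution whose field does not split completely at $y$.

As $A$ is $\pi$-adically complete, $K$ is a large field \cite[Thm.~1.1]{Pop3}. By \cite[Main Theorem A]{Pop2}, there is a Galois extension $N/K(t)$ with group $G$, containing $L$ and regular over $L$, for which restriction to $L$ is the given surjection. Let $X$ be the smooth projective curve over $\overline K$ with function field $N\otimes_L\overline K$. The map $t\colon X\to\mathbb P^1$ has degree greater than one, so it has ramification index $r\ge2$ at some point $P$. We may assume that $\alpha=t(P)$ is finite.

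We may also assume that $X$, as a smooth curve with its map to $\mathbb P^1$, and the point $P$ are defined over a finite separable extension $K'$ of $K$ containing $L$, with $K'(X)=N\otimes_LK'$. In characteristic $p$, this is achieved by replacing $K$ with $K^{1/p^n}=\Frac R[\![\pi^{1/p^n}]\!]$. That field has the same form as $K$ and the same absolute Galois group.

Let $y$ split completely in $K'$, and embed $K'$ in the completion $\widehat K_y$ at $\ord_y$. On the $\widehat K_y$-points of $X$ near $P$, other than $P$, the integer $\ord_y(t-\alpha)$ is constant modulo $r$. On the other hand, the fibre over any $a$ close to $\alpha$ has a geometric point near $P$. Choose $\ord_y(a-\alpha)$ large and in a different class modulo $r$. This gives a nonempty open set $\mathcal U\subset\widehat K_y$ such that each fibre over $\mathcal U$ is \'etale and has a point that is not $\widehat K_y$-rational.

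For $a\in K\cap\mathcal U$, specialization at $t=a$ gives a solution $\rho_a\colon\Gal_K\to G$ whose field does not split completely at $y$. We must choose $a$ so that $\rho_a$ is surjective. For each proper subgroup $G'\subset G$ that maps onto $\Gal(L/K)$, take a primitive element of $N^{G'}/K(t)$ that is integral over $K[t]$. Its minimal polynomial has degree at least two and remains irreducible over $\overline K(t)$. Let $h(t,Z)$ be the product of these polynomials. If $\rho_a$ is not surjective, then $h(a,Z)$ has a root in $K$.

Choose $a_0\in K\cap\mathcal U$ and $a_1\in K^\times$, with $\ord_y(a_1)$ so large that $a_0+a_1A[1/[\varpi]]\subset\mathcal U$. Lemma~\ref{lem:hilbert}, applied to $h(a_0+a_1T,Z)$, gives the required $a$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:card}]
Let $\Sigma\subset R$ be a set of representatives of $R/\varpi$. By completeness, $\card R=(\card\Sigma)^{\aleph_0}$. Hence $R$, $F$, $A$ and $K$ all have this cardinality, and $\Y$ has at most this cardinality. For each sequence $(c_n)_{n\ge2}$ in $\Sigma$, the element
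\[
\xi=\pi-[\varpi]-\sum_{n\ge2}[c_n\varpi^n]
\]
is primitive of degree one. If $\xi'$ comes from a different sequence, then $\xi-\xi'$ is a power of $[\varpi]$ times an element that is nonzero in $A/(\xi,[\varpi])=R/\varpi$. Since $(\xi)$ is a prime ideal not containing $[\varpi]$, it does not contain $\xi'$. So these points of $\Y$ are distinct.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hilbert}]
After scaling $Z$, we may write $h=Z^n+\sum_{i=1}^nh_i(T)Z^{n-i}$ with $h_i\in A[T]$. Choose $d$ with $\deg h_i\le di$ for all $i$. The coefficients in $T$ of $h(T,\sum_{i\le d}Z_iT^i)$ have no common zero over $\overline K$. By the Nullstellensatz, the ideal they generate in $A[Z_0,\dots,Z_d]$ contains a nonzero $\delta\in A$.

By Lemma~\ref{lem:card}, some primitive element $\xi$ of degree one does not divide $\delta$. For every nonzero $c\in\mm$ of large valuation, we have $\delta\notin I\coloneqq(\xi,[c])$. We show that $a=\xi/[c]$ has the required property. As $\xi,[c]$ is a regular sequence, we have $A[a]=A[T]/([c]T-\xi)$, and hence
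\begin{equation}\label{eq:blowup}
A[a]/[c]=(A/I)[T].
\end{equation}

Suppose that $h(a,z)=0$ with $z\in K$. Then $[c]^dz$ is integral over $A$, so it lies in $A$. We claim that it lies in $I^d$. Otherwise it lies in $I^j\smallsetminus I^{j+1}$ for some $j<d$. Then $[c]^{d-j}z=\sum_{i\le j}b_ia^i$, with $b_i\in A$ not all in $I$. By Proposition~\ref{prop:FF}, write $b_i\equiv[\beta_i]\pmod\xi$, and let $\eta$ be a $\beta_i$ of least valuation. Then $v(\eta)<v(c)$. Since $\xi=[c]a$, we get
\[
[c]^{d-j}z=[\eta]g,
\]
where $g\in A[a]$ has nonzero image in the quotient $\kappa[T]$ of \eqref{eq:blowup}. Thus $g=[\theta]z$ with $\theta=c^{d-j}/\eta\in\mm$. Multiplying $h(a,z)=0$ by $[\theta]^n$ gives $g^n\in[\theta]A[a]$. So $g^n$ vanishes in the domain $\kappa[T]$, a contradiction.

The claim shows that $z=\sum_{i\le d}z_ia^i$ with $z_i\in A$. By \eqref{eq:blowup}, all the coefficients of $h(T,\sum z_iT^i)$ lie in $I$. This forces $\delta\in I$, contrary to the choice of $c$.
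\end{proof}

\end{document}
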